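# Cancellation of the tensor light shift in optical nanofiber traps for Cesium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magic, compensated nanofiber trap for the $D_2$ line of Cesium equalizes the ground- and excited-state light shifts only on average over sublevels. The remaining tensor shift is about one third of the binding energy. We construct a trap with six guided wavelengths in which, to second order in the field, all 48 hyperfine-Zeeman sublevels of $6S_{1/2}$ and $6P_{3/2}$ have the same light shift at every lattice site. No bias magnetic field is needed. Section I bounds the residual shift of the two-color trap from below. Section II determines the sign and useful zeros of the tensor polarizability. Section III gives the cancellation scheme and shows that its red-detuned part is minimal and of optimal order. Section IV gives explicit parameters for a fiber of radius 215 nm and estimates the shifts that remain.

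## I. FORMALISM

Ding *et al.* [1] corrected the light shifts of the nanofiber trap proposed in Ref. [2] and realized in Ref. [3]. That trap uses a red- and a blue-detuned magic wavelength [4] to remove the differential scalar shift, and counter-propagating beams to remove the vector shift. It leaves the tensor shift of $6P_{3/2}$, as does the more recent trap of Pache *et al.* [5].

We use the second-order light-shift operator in the fine-structure basis [6], which includes the couplings between different hyperfine levels $F$. Hyperfine splittings and linewidths are neglected in its energy denominators, and the surface potential is omitted. The word "exact" below refers to this model. Section IV estimates the corrections.

The field is a sum of mutually incoherent tones $\mathbf E_je^{-i\omega_jt}+\mathrm{c.c.}$ As in Ref. [2], each tone is either a standing wave with real $\mathbf E_j$ or an incoherent pair of counter-propagating waves of equal power. The backward mode is the complex conjugate of the forward mode, so $\mathbf E^*\times\mathbf E$ sums to zero and there is no vector shift. Products of fields are understood to be summed over such a pair.

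We abbreviate the polarizabilities as

$$g=\alpha^{(0)}(6S_{1/2}),\qquad s=\alpha^{(0)}(6P_{3/2})-g,\qquad t=\alpha^{(2)}(6P_{3/2}).$$

Every ground sublevel sees the potential $U=-\sum_jg_j|\mathbf E_j|^2$. The excited level sees $U+\Delta\hat H$, where

$$\Delta\hat H=-W-\sum_{\mu\nu}N_{\mu\nu}\left[\tfrac12\{\hat J_\mu,\hat J_\nu\}-\tfrac54\delta_{\mu\nu}\right],\tag{1}$$

$$W=\sum_js_j|\mathbf E_j|^2,\qquad N_{\mu\nu}=\sum_jt_j\,\mathrm{Re}\,(E_{j\mu}^*E_{j\nu}).\tag{2}$$

In the principal axes of $N$, the sum in Eq. (1) is

$$\left[N_3-\tfrac12(N_1+N_2)\right](\hat J_3^2-\tfrac54)+\tfrac12(N_1-N_2)(\hat J_1^2-\hat J_2^2).$$

For $J=3/2$ these two operators anticommute, and their squares are 1 and 3. The sum is traceless, so its eigenvalues are $\pm\Theta$, with

$$\Theta^2=\tfrac12\left[3\,\mathrm{tr}N^2-(\mathrm{tr}N)^2\right],\qquad \|\Delta\hat H\|=|W|+\Theta.\tag{3}$$

Now add the hyperfine and Zeeman Hamiltonians. By Weyl's inequality for eigenvalues, the trap moves no component of the $D_2$ line by more than $(|W|+\Theta)/h$. We take this as the figure of merit.

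The traps of Refs. [1,3,5] use $x$-polarized beams and hold the atoms in the plane $y=0$, where $E_y=0$. One eigenvalue of $N$ then vanishes, and $\Theta^2=N_1^2+N_2^2-N_1N_2\ge(\mathrm{tr}N)^2/4$. Let $-U_R$ and $U_B$ be the red and blue potentials at the site, and let $U_0=U_R-U_B$ be the binding energy. At the two magic wavelengths $t/g=0.192$ and $0.135$ (Table II). Hence

$$\Theta\ge\tfrac12(0.192\,U_R-0.135\,U_B)\ge0.096\,U_0.\tag{4}$$

This bound holds for every fiber radius, power and standing-wave contrast. Cooling the atoms does not reduce it.

## II. POLARIZABILITIES AND TRAPPING WAVELENGTHS

Let $\nu$ be the vacuum wavenumber and $R=219474.63\ \mathrm{cm^{-1}}$. In atomic units the sums over states [6,7] are

$$A_{J'}=\frac R6\sum_{k:\,J_k=J'}\frac{d_k^2\nu_k}{\nu_k^2-\nu^2},\qquad g=15.8+\frac R3\sum_{6P_{1/2},\,6P_{3/2}}\frac{d_k^2\nu_k}{\nu_k^2-\nu^2},\tag{5}$$

$$s=15.8+A_{1/2}+A_{3/2}+A_{5/2}-g,\qquad t=-A_{1/2}+\tfrac45A_{3/2}-\tfrac15A_{5/2}.\tag{6}$$

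Here 15.8 is the core polarizability. Table I lists the data and Table II the resulting values. All numbers in this paper were evaluated by hand from the stated formulas. As a check, $s$ vanishes at 935.0 and 685.3 nm. Ref. [1] gives 935.3 and 684.9 nm, and Ref. [6] gives 935.2 and 686.3 nm.

The construction rests on two properties of $t$.

**1. Blue zeros.** The tensor polarizability vanishes at $\lambda_4=699.2$ nm and $\lambda_5=691.8$ nm, one on each side of the $6P_{3/2}\to7D$ doublet (Table II). Both wavelengths repel the ground state. They produce no tensor shift at any position, whatever their polarization. Their values of $s$ have opposite signs.

**2. Red sign rule.** Let $\nu_-=10856.5$ and $\nu_+=10899.4\ \mathrm{cm^{-1}}$ be the $6D_{3/2}$ and $6D_{5/2}$ resonances. Throughout the window $852.35\ \mathrm{nm}<\lambda<1469.9$ nm, away from these two poles,

$$(\nu-\nu_-)(\nu-\nu_+)\,t(\nu)>0.\tag{7}$$

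To prove Eq. (7), put $x=(\nu/10^3\,\mathrm{cm^{-1}})^2$ and $x_\pm=x(\nu_\pm)$, so that $x_+-x_-=0.9333$. Then

$$t=\frac{1401.7}{x_--x}-\frac{3018.9}{x_+-x}+b,\qquad b=\frac{17162}{137.65-x}+\frac{10415}{x-46.28}+b'.$$

The two terms displayed in $b$ come from $6S$ and $7S$. We use the Cauchy–Schwarz inequality $A/u+B/v\ge(\sqrt A+\sqrt B)^2/(u+v)$ for positive quantities. It shows that these two terms sum to more than 594.

In $b'$, the $5D$ pair and the higher $D_{3/2}$ levels contribute positively. The other terms are most negative at $x=137.65$, where they total more than $-71$. Thus $b>523$. There are three cases:

- For $x<x_-$, the same inequality bounds the $6D$ terms below by $-(\sqrt{3018.9}-\sqrt{1401.7})^2/0.9333>-329$. Hence $t>0$.
- For $x>x_+$, the $6D$ terms have a positive sum. Hence $t>0$.
- For $x_-<x<x_+$, they sum to at most $-(\sqrt{3018.9}+\sqrt{1401.7})^2/0.9333<-9100$, while $b<1100$. Hence $t<0$.

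This proves Eq. (7). In particular, no single attractive wavelength in the window is free of tensor shifts.

## III. CANCELLATION OF THE TENSOR SHIFT

In free space, two wavelengths with opposite signs of $t$ can cancel the tensor shift if they share a polarization and a beam profile [8,9]. A nanofiber fixes both the polarization and the decay length as functions of wavelength, so two tones do not match. We use three red tones to cancel the mismatch as well.

Tones 1–5 are $x$-polarized running pairs. They form a guide that is uniform along $z$, centered at a point $\mathbf r_0$ of the plane $y=0$. Tones 4 and 5 lie at $\lambda_4$ and $\lambda_5$. Tones 1–3 lie in the red window, with

$$\nu_1<\nu_-<\nu_2<\nu_+<\nu_3.$$

Define $I_j=|\mathbf E_j(\mathbf r_0)|^2$ and the normalized field tensor $m_{\mu\nu}(\mathbf r)=\mathrm{Re}(E_\mu^*E_\nu)/|\mathbf E(\mathbf r_0)|^2$. The longitudinal field is in quadrature with the transverse field, so

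$$m(\mathbf r_0)=\mathrm{diag}(1-\zeta,\,0,\,\zeta),\tag{8}$$

where $\zeta$ is the longitudinal fraction of the intensity. Suppose that $\zeta$ increases with $\nu$ across the red tones, as it does in Table III. We may then label the modes by $\zeta$. For any $C>0$, choose

$$I_j=\frac{C}{t_j\prod_{k\ne j}(\zeta_j-\zeta_k)},\qquad j,k\in\{1,2,3\}.\tag{9}$$

This choice has four properties.

1. All three intensities are positive.
2. The tensor shift vanishes exactly at $\mathbf r_0$, for every $z$.
3. At every other point it is of second order in the bandwidth of the red tones.
4. Within the red window, no smaller set of tones achieves this order of cancellation, and no set achieves a higher order.

The products in Eq. (9) have signs $(+,-,+)$. By Eq. (7), so do $t_1,t_2,t_3$. This proves item 1.

Tones 4 and 5 do not contribute to $N$. Substituting Eq. (9) in Eq. (2) therefore gives a second divided difference:

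$$N(\mathbf r)=C\sum_{j=1}^3\frac{m_j(\mathbf r)}{\prod_{k\ne j}(\zeta_j-\zeta_k)}=C\,m[\zeta_1,\zeta_2,\zeta_3](\mathbf r).\tag{10}$$

At $\mathbf r_0$, Eq. (8) is affine in $\zeta$, so $N(\mathbf r_0)=0$. This proves item 2. Elsewhere, the mean value theorem for divided differences gives

$$|N_{\mu\nu}(\mathbf r)|\le\tfrac12\,t_1I_1(\zeta_2-\zeta_1)(\zeta_3-\zeta_1)\max_{\zeta_1\le\zeta\le\zeta_3}|\partial_\zeta^2m_{\mu\nu}(\mathbf r)|.\tag{11}$$

The same bound holds for spatial derivatives of $N$ and $m$. This proves item 3.

For item 4, take any set of tones in the window and expand $m$ about a central wavenumber $\nu_c$. The term of order $l$ in $N$ is $M_l\,\partial_\nu^lm/l!$, where $M_l=\sum_jt_jI_j(\nu_j-\nu_c)^l$. The order of cancellation is the number of leading moments $M_l$ that vanish. The argument is the same with $\zeta$ in place of $\nu$.

Suppose that $M_0=M_1=0$, so that $\sum_jt_jI_jf(\nu_j)=0$ for every affine function $f$. If the interval below, between or above the poles contained no tone, then $f=\nu-\nu_+$, $f=1$ or $f=\nu_--\nu$, respectively, would make every term positive. Three tones are therefore necessary. Moreover,

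$$M_2=\sum_jt_jI_j(\nu_j-\nu_-)(\nu_j-\nu_+)>0$$

by Eq. (7). The second moment cannot be removed, however many tones are used. This proves item 4.

It remains to cancel the scalar shift and to make $\mathbf r_0$ an equilibrium. Let $a$ be the fiber radius and $\kappa_j=-a\,\partial_r\ln|\mathbf E_j|^2$ at $\mathbf r_0$. The conditions $\partial_rU=0$, $W=0$ and $\partial_rW=0$ read

$$\sum_{j=1}^5g_j\kappa_jI_j=0,\qquad\sum_{j=1}^5s_jI_j=0,\qquad \Phi\equiv\sum_{j=1}^5s_j\kappa_jI_j=0.\tag{12}$$

The azimuthal derivatives of $U$ and $W$ vanish by mirror symmetry. The first two conditions determine $I_4$ and $I_5$, and the third determines $\nu_1$. None of these adjustments disturbs the form of Eq. (10).

## IV. TRAPPING POTENTIALS FOR THE FIBER OF REF. [3]

We take $a=215$ nm and $r_0=2a$, as for the experiment described in Refs. [1,3], and a refractive index $n=1.45$. Outside the fiber, the $x$-polarized HE$_{11}$ mode [10] has cylindrical components

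$$\mathbf E\propto(e_r\cos\phi,\ -e_\phi\sin\phi,\ -ie_z\cos\phi)\,e^{i\beta z},$$

$$e_{r,\phi}=K_0(qr)\pm\sigma K_2(qr),\qquad e_z=(1+\sigma)(q/\beta)K_1(qr).\tag{13}$$

Here $\beta^2=(2\pi\nu)^2+q^2$. With $w=qa$ and $p^2+w^2=(2\pi\nu a)^2(n^2-1)$, the eigenvalue equation and the parameter $\sigma$ are

$$(\mathcal J-\mathcal K-P)(n^2\mathcal J-\mathcal K-P')=PP',\qquad\sigma=\frac{\mathcal K-\mathcal J}{\mathcal K-\mathcal J+2P},\tag{14}$$

where $\mathcal J=J_0(p)/[pJ_1(p)]$, $\mathcal K=K_0(w)/[wK_1(w)]$, $P=p^{-2}+w^{-2}$ and $P'=n^2p^{-2}+w^{-2}$.

Put $e^2=e_r^2+e_z^2$. Table III gives the following quantities at $r_0$:

$$\zeta=\frac{e_z^2}{e^2},\quad\kappa_{r,z}=-\frac{a\,\partial_re_{r,z}^2}{e^2},\quad\gamma=a^2\partial_r^2\ln e^2,\quad\eta=\frac{e_\phi^2}{e^2},\quad\chi=\frac{e_re_\phi}{e^2}.$$

Note that $\kappa=\kappa_r+\kappa_z$. We interpolate in $\nu$, quadratically in the red and linearly in the blue. Energies are in units of $U_R$, the magnitude of the red potential at $\mathbf r_0$.

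**The two-color trap.** At the magic wavelengths, $(\zeta,\kappa)=(0.155,1.616)$ in the red and $(0.244,2.933)$ in the blue. In the geometry of Ref. [1] the atom sits at a red antinode, where $E_z=0$ and $\kappa$ is replaced by $\kappa_r/(1-\zeta)=1.595$. Force balance gives $U_B=0.544$ and $N=\mathrm{diag}(0.137,0,-0.018)$, so $\Theta=0.32\,U_0$.

With running red and blue waves, the unmodulated limit of Ref. [5], we find $U_B=0.551$ and $N=\mathrm{diag}(0.106,0,0.012)$. In that case $\Theta=0.22\,U_0$, and the radial derivative of the tensor operator has norm $0.10/a$.

**The five-tone guide.** Fix $\nu_2=10880$ and $\nu_3=10950\ \mathrm{cm^{-1}}$, and choose $C$ so that $\sum_{j\le3}g_jI_j=1$. Write $G=\sum_{j\le3}g_j\kappa_jI_j$ and $W_R=\sum_{j\le3}s_jI_j$. The first two conditions in Eq. (12) give

$$I_4=\frac{733.2\,G-1909.8\,W_R}{1.3925\times10^7},\qquad I_5=\frac{6525.5\,G+1994.7\,W_R}{1.3925\times10^7}.\tag{15}$$

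Equations (9) and (15) then yield:

| $\nu_1$ (cm$^{-1}$) | $G$ | $W_R$ | $\Phi$ |
|---|---|---|---|
| 10755 | 1.6584 | −0.1115 | +0.064 |
| 10760 | 1.6588 | −0.0564 | −0.0004 |
| 10765 | 1.6591 | +0.0021 | −0.069 |

The function $\Phi(\nu_1)$ is continuous and changes sign. It has a zero at $\nu_1\simeq10760.0\ \mathrm{cm^{-1}}$, where both intensities in Eq. (15) are positive. Table IV lists the solution, for which $C=1.95\times10^{-6}$.

Let $\xi=(r-r_0)/a$. Each intensity has $\partial_\xi^2|\mathbf E_j|^2=(\kappa_j^2+\gamma_j)I_j$ at the center, and equals $(\cos^2\phi+\eta_j\sin^2\phi)I_j$ on the circle $r=r_0$. Summing over Table IV gives

$$U=-0.424+0.93\,\xi^2+0.200\sin^2\phi,\tag{16}$$

$$W=0.0027\,\xi^2+0.0006\sin^2\phi,\tag{17}$$

up to terms of order $\xi^3$ and $\xi\sin^2\phi$. Thus $\mathbf r_0$ is a strict transverse minimum. Both transverse spring constants agree between the two levels to 0.3%.

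For the tensor part we use Eq. (10). The red rows of Table III give second divided differences in $\zeta$ of 14.9, 15.9, 2.8 and 1.8 for $\kappa_r$, $\kappa_z$, $\eta$ and $\chi$. Along $\phi=0$, to first order in $\xi$,

$$N=-C\xi\,\mathrm{diag}(14.9,\,0,\,15.9),\qquad\Theta=3\times10^{-5}\,|\xi|.\tag{18}$$

The state-dependent force at the center is therefore about 3000 times smaller than in the running two-color trap. On the circle $r=r_0$, the only nonzero entries are $N_{\phi\phi}=2.8\,C\sin^2\phi$ and $N_{r\phi}=-1.8\,C\sin\phi\cos\phi$. Hence $\Theta<6\times10^{-6}$ on the entire circle.

**The lattice.** Standing waves of different wavelengths slip out of register along the fiber, so the red triplet cannot supply the axial confinement. A blue standing wave can, as in Ref. [5]. We polarize it along $y$, which makes its nodes completely dark, and use the magic wavelength $\lambda_6=685.3$ nm. Rotating Eq. (13) by $\pi/2$ and adding the backward wave gives

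$$\mathbf E_6\propto(e_r\sin\phi\sin\beta z,\ e_\phi\cos\phi\sin\beta z,\ -e_z\sin\phi\cos\beta z).\tag{19}$$

Its potential $U_L$ is nonnegative. On the lines $\phi=0,\pi$ it vanishes precisely where $\sin\beta z=0$. These nodes, at $r=r_0$, are therefore strict three-dimensional minima of the total potential.

Since $\mathbf E_6=0$ at every site, the lattice changes neither $W$ and $N$ nor their first derivatives there. Consequently,

$$\Delta\hat H=0\quad\text{at every lattice site.}\tag{20}$$

Away from a site, $\mathbf E_6$ is real and $s_6=0$. By Eq. (3) the lattice adds an operator of norm $0.135\,U_L$. In the classical harmonic limit, $U_L$ supplies the axial potential energy and part of the azimuthal one, so $\langle U_L\rangle\le k_BT$. The mean norm of the lattice term is then at most $0.135\,k_BT$. It scales with the temperature, whereas Eq. (4) scales with the trap depth.

As an example, take $U_R/h=12$ MHz and a lattice height of 2.5 MHz. Then $U_0/h=5.1$ MHz (0.24 mK), and the radial and axial frequencies are about 190 and 210 kHz. At 10 µK the residual shift is about 30 kHz. The two-color traps above have $\Theta/h=1.6$ and 1.1 MHz at the same binding energy, even for an atom at rest.

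**Effects outside the model.** The following are estimates, not bounds.

1. *Hyperfine denominators.* The slopes of the polarizabilities give $\sum_jI_j\,\partial_\nu\alpha^{(0)}(6P_{3/2})\approx0.1\,U_R$ per cm$^{-1}$. Hyperfine offsets of about $0.015\ \mathrm{cm^{-1}}$ then produce shifts near 20 kHz.
2. *Incoherent pairs.* Each backward wave can be split equally between the frequencies $\omega_j\pm\delta$, which removes the vector residual linear in $\delta$. For $\delta/2\pi=3$ GHz and the smallest detuning, 0.39 THz, the relative remainder is $6\times10^{-5}$.
3. *Power errors.* A fractional error $\epsilon$ in one tone produces a shift of up to $1.3\,\epsilon\,U_R$. This is 16 kHz for $\epsilon=10^{-3}$.
4. *Surface shifts.* The van der Waals potential is about 0.1 MHz at $r_0$ and differs between the levels. Its scalar part and slope can be included as inhomogeneous terms in Eq. (12). We have not treated its anisotropy.
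5. *Atomic data.* The zero of $\Phi$ is simple and all intensities are strictly positive, so the solution survives small changes in Table I. The wavelengths need experimental calibration, since the published blue magic wavelengths themselves differ by about 1 nm.

## V. CONCLUSION

A red triplet around the $6D$ doublet, two blue zeros of the tensor polarizability and a dark lattice remove all differential light shifts of the Cs $D_2$ line at the sites of a nanofiber trap. Equation (4) rules this out for the $x$-polarized two-color traps of Refs. [1–3,5]. We estimate that motion, hyperfine structure and power errors leave light shifts of a few tens of kHz, in place of more than 1 MHz.

The closest recent work is the bichromatic strontium tweezer of Segura Carrillo *et al.* [9]. It cancels scalar and tensor shifts together, assuming equal beam profiles and a common polarization. The idea of opposing tensor shifts also appears in the two-color probe of Ref. [8], and zeros of the tensor polarizability are used to trap molecules [11]. Auxiliary wavelengths have been used or proposed to offset the excited-state shift [12], including in a nanofiber trap [13]. Magic-angle schemes [14] require a strong bias field and remove only the diagonal part of the tensor operator.

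To our knowledge, the present construction is the first to null the full operator in a nanofiber trap. Its new elements are the cancellation of the mismatch between guided modes in Eqs. (9)–(11), the optimality of that cancellation, and the explicit Cs solution. Two limitations remain. The scheme needs six wavelengths with stable power ratios, and the axial spring constant of the excited level still varies by up to $\pm13.5\%$ among its sublevels.

## Tables

**TABLE I.** Wavenumbers $\nu_k$ (cm$^{-1}$) and squared reduced matrix elements $d_k^2$ (a.u.) for transitions from $6P_{3/2}$. For $g$ we use $(\nu_k,d_k^2)=(11178.3,\,20.15)$ and $(11732.3,\,39.99)$. The $6S$–$6P$ elements are from Ref. [15]. The others follow from the partial lifetimes in Tables I and II of Ref. [1], using the "Clark" column where available. For $8D_{5/2}$ we use the "McKeever" column, which agrees with the strength ratio of the other doublets.

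| Level | $\nu_k$ | $d_k^2$ | Level | $\nu_k$ ($J'=3/2$) | $d_k^2$ | $\nu_k$ ($J'=5/2$) | $d_k^2$ |
|---|---|---|---|---|---|---|---|
| 6S | −11732.3 | 39.99 | 5D | 2767.0 | 10.03 | 2864.5 | 92.0 |
| 7S | 6803.2 | 41.85 | 6D | 10856.5 | 4.412 | 10899.4 | 37.86 |
| 8S | 12584.8 | 2.136 | 7D | 14315.5 | 0.953 | 14336.5 | 8.354 |
| 9S | 15178.4 | 0.593 | 8D | 16078.9 | 0.369 | 16090.6 | 3.28 |
| 10S | 16567.9 | 0.259 | 9D | 17096 | 0.185 | 17104 | 1.65 |
| | | | 10D | 17736 | 0.108 | 17741 | 0.96 |
| | | | 11D | 18164 | 0.069 | 18167 | 0.61 |

**TABLE II.** Polarizabilities (a.u.) from Eqs. (5) and (6). Entries shown as 0 mark roots, whose wavenumbers are rounded.

| Tone | $\nu$ (cm$^{-1}$) | $A_{1/2}$ | $A_{3/2}$ | $A_{5/2}$ | $g$ | $s$ | $t$ |
|---|---|---|---|---|---|---|---|
| red magic | 10694.7 | −864.3 | 501.2 | 3396.2 | 3048.6 | 0 | 586.0 |
| 1 (trial) | 10755 | −904.1 | 797.7 | 4810.7 | 3352.5 | 1367.5 | 580.1 |
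| 1 | 10760 | −907.7 | 838.9 | 4982.8 | 3381.0 | 1548.9 | 582.2 |
| 1 (trial) | 10765 | −911.3 | 884.6 | 5167.8 | 3410.0 | 1746.9 | 585.4 |
| 2 | 10880 | −1006.4 | −3430.7 | 35712.2 | 4301.1 | 26989.8 | −8880.5 |
| 3 | 10950 | −1079.1 | −859.7 | −13663.1 | 5212.0 | −20798.1 | 3124.0 |
| 4 | 14302.365 | 184.4 | 1308.6 | 4312.5 | −704.2 | 6525.5 | 0 |
| 5 | 14454.6 | 175.0 | −142.2 | −1443.7 | −661.9 | −733.2 | 0 |
| 6 (blue magic) | 14592.8 | 168.8 | −78.3 | −733.7 | −627.3 | 0 | −84.7 |

**TABLE III.** HE$_{11}$ mode parameters from Eqs. (13) and (14), for $a=215$ nm, $n=1.45$ and $r_0=2a$.

| $w$ | $p^2$ | $\nu$ (cm$^{-1}$) | $\zeta$ | $\kappa_r$ | $\kappa_z$ | $\gamma$ | $\eta$ | $\chi$ |
|---|---|---|---|---|---|---|---|---|
| 0.50 | 2.005024 | 10586.88 | 0.151922 | 1.323282 | 0.258189 | 0.35306 | 0.442269 | 0.612436 |
| 0.55 | 2.088726 | 10901.91 | 0.161221 | 1.393057 | 0.288413 | 0.35063 | 0.431966 | 0.601933 |
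| 0.60 | 2.168324 | 11210.08 | 0.170026 | 1.461495 | 0.319559 | 0.34815 | 0.422658 | 0.592279 |
| 1.10 | 2.79926 | 14116.4 | 0.23585 | 2.10302 | 0.66513 | 0.32494 | 0.36802 | 0.53030 |
| 1.20 | 2.89873 | 14685.0 | 0.24521 | 2.22639 | 0.73876 | 0.32098 | 0.36277 | 0.52328 |

**TABLE IV.** The five-tone guide. The last three columns are in units of $U_R$.

| $j$ | $\lambda$ (nm) | $\zeta_j$ | $\kappa_j$ | $\gamma_j$ | $\eta_j$ | $g_jI_j$ | $s_jI_j$ | $t_jI_j$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 929.37 | 0.157069 | 1.63619 | 0.3517 | 0.4365 | 0.5796 | 0.26535 | 0.0998 |
| 2 | 919.12 | 0.160584 | 1.67446 | 0.3508 | 0.4327 | 0.1320 | 0.82865 | −0.2726 |
| 3 | 913.24 | 0.162614 | 1.69690 | 0.3502 | 0.4305 | 0.2883 | −1.15076 | 0.1728 |
| 4 | 699.19 | 0.2389 | 2.83258 | 0.3236 | 0.3663 | −0.0670 | 0.62073 | 0 |
| 5 | 691.82 | 0.2414 | 2.88533 | 0.3226 | 0.3649 | −0.5091 | −0.56397 | 0 |
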